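\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The metric characterization of supercritical Sobolev spaces]{A short proof of the metric characterization of supercritical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete $Q$-Ahlfors regular space with a $p$-Poincar\'e inequality, $p>Q$, and let $V$ be a Banach space. Alvarado and Chrontsios-Garitsis proved that the $(p,1-Q/p)$-compactly H\"older mappings from $X$ to $V$ are exactly the continuous mappings in the local Haj\l asz and Newtonian Sobolev spaces. We give a short proof of their theorem, in which an upper gradient is built directly from the H\"older coefficients. The proof needs no partitions of unity or vector-valued averages, and it does not invoke the Keith--Zhong theorem. It also yields their comparison of seminorms.
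\end{abstract}

\maketitle

\section{Introduction}

On a metric measure space, the length of the derivative of a mapping has two widely used substitutes. Haj\l asz gradients \cite{Haj} control increments between pairs of points and lead to the spaces $M^{1,p}$. Upper gradients \cite{HK} control increments along curves and lead to the Newtonian spaces $N^{1,p}$ of Shanmugalingam \cite{Sha}. Both spaces are defined by an integrability condition, and so both refer to the measure. A general reference is \cite{HKST}.

The compactly H\"older class $CH^{p,\alpha}$ of \cite{C} and its modification $CH^{p,\alpha}_m$ from \cite{AC1} refer to the metric alone. They ask that the $\alpha$-H\"older coefficients of a mapping on the balls of a fine, well separated cover be bounded in $\ell^p$. These classes arose in the study of dimension distortion. Alvarado and Chrontsios-Garitsis \cite{AC2} recently showed that they also characterize Sobolev regularity above the dimension, and our purpose is to simplify the proof.

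Throughout, $(X,d,\mu)$ is a complete $Q$-Ahlfors regular metric measure space that supports a $p$-Poincar\'e inequality, where $p>Q\ge1$, and $V$ is a Banach space. We put $\alpha_t:=1-Q/t$ for $t>Q$. All definitions are recalled in Section~2.

\begin{theorem}[{\cite[Theorem~1.1]{AC2}}]\label{thmA}
If the Sobolev spaces are identified with their classes of continuous representatives, then for all $q\in(Q,p)$,
$$
CH^{p,\alpha_p}_m(X\colon V)\subset CH^{p,\alpha_p}(X\colon V)
=M^{1,p}_\loc(X\colon V)=N^{1,p}_\loc(X\colon V)
\subset CH^{q,\alpha_q}_m(X\colon V).
$$
\end{theorem}

The same lemmas give the quantitative version, which is stated in \cite{AC2} for $\eps<1/8$.

\begin{theorem}[{\cite[Theorem~1.2]{AC2}}]\label{thmB}
Let $0<\eps\le1/4$ and $U\subset K\subset\Omega\subset X$. Assume that $K$ is compact, $\Omega$ is open, and $U$ is nonempty, connected and measurable, with $\dist(U,X\setminus K)>0$. There is $C>0$ such that, for all continuous $f\colon X\to V$,
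$$
C^{-1}\|f\|_{\dot M^{1,p}(U)}\le[f]_{p,\alpha_p,\eps}(K)\le C\|f\|_{\dot M^{1,p}(\Omega)}.
$$
\end{theorem}

The main point is that compactly H\"older mappings are Sobolev. In \cite{AC2} the mapping is smoothed by a partition of unity, and the pointwise Lipschitz constants of the approximations are estimated. These are converted into Haj\l asz gradients by means of the Keith--Zhong self-improvement theorem \cite{KZ}, and mappings and gradients are then passed to the limit together. The equality $M^{1,p}_\loc=N^{1,p}_\loc$, which also rests on \cite{KZ}, is quoted from \cite{HKST}. The Morrey estimate and the last inclusion are quoted from \cite{AC1}.

We prove instead the cycle
$$
CH^{p,\alpha_p}\subset N^{1,p}_\loc\subset M^{1,p}_\loc\subset CH^{p,\alpha_p}.
$$
For the first inclusion, the H\"older coefficients of $f$ at scale $r$ form a step function which already satisfies the upper gradient inequality for $f$ itself on all curves of length at least $r$. So $f$ need not be approximated, and the Poincar\'e inequality plays no role. This is Lemma~\ref{le:CHN}. A reader who accepts $M^{1,p}_\loc=N^{1,p}_\loc$, as \cite{AC2} does, can substitute it for Lemmas~3.1, 3.2, 3.4, 3.5 and Theorem~3.6 of that paper. However, we do not quote this equality. For $p>Q$ the second inclusion follows by applying Morrey's inequality to an average of Lipschitz extensions (Lemma~\ref{le:NM}). The third follows by summing Morrey's inequality over a cover. Beyond the equivalence of the two usual formulations of the Poincar\'e inequality, we rely only on the maximal and differentiation theorems, weak compactness in $L^p$ with Mazur's lemma, and McShane's extension.

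Several ideas are borrowed. Upper gradients up to a given scale, and their weak limits, are used by Ambrosio, Colombo and Di~Marino \cite{ACD}. Averaging Lipschitz extensions over many levels is the idea of Keith and Zhong \cite{KZ}; a version based on McShane's extension is due to Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong \cite{KLVZ}. Absorbing a supremum over pairs of points with the help of the estimate \eqref{eq:weak} below comes from Eriksson-Bique's proof of self-improvement by curves \cite{EB}. Lemma~\ref{le:NM} is a known statement, and our proof combines these devices. It is short because Morrey's inequality makes stopping times and the construction of curves unnecessary, and because a small extra term in the maximal function replaces the density of Lipschitz mappings. The summation in Lemma~\ref{le:MCH} is that of \cite{AC1,AC2}.

Section~2 contains the definitions and two standard estimates, with proofs. Theorem~\ref{thmA} is proved in Section~3, and Theorem~\ref{thmB} in Section~4.

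\section{Background}

Balls are open, $tB(x,r):=B(x,tr)$, and $\mu$ is a Borel measure that is positive and finite on balls. We assume $\diam X>0$. Constants implicit in $\lesssim$ depend only on $(X,d,\mu)$, on $p$, and on any parameters shown as subscripts. \emph{Ahlfors regularity} means that $r^Q\lesssim\mu(B(x,r))\lesssim r^Q$ for $0<r<\diam X$. The lower bound then holds for $r\le2\diam X$, and the upper bound for all $r$. In particular $\mu$ is doubling. Since $X$ is complete, closed bounded sets are compact.

We write $u_B=\fint_Bu\,d\mu$ and use the noncentered maximal functions
$$
M\varphi(x):=\sup_{B\ni x}\fint_B|\varphi|\,d\mu,\qquad M_s\varphi:=\bigl(M(|\varphi|^s)\bigr)^{1/s}\quad(s>0).
$$
They are lower semicontinuous. The operator $M$ is of weak type $(1,1)$ and bounded on $L^t(X)$ for $t>1$, and $|\varphi|\le M\varphi$ a.e.\ for $\varphi\in L^1_\loc(X)$; see \cite[Sections~3.4 and~3.5]{HKST}. The weak type estimate has the following local form. If $B$ is centered at $x$, $t,\tau>0$, and $M\varphi(x)\le\tau$, then
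\begin{equation}\label{eq:weak}
\mu\bigl(B\cap\{M\varphi>t\tau\}\bigr)\lesssim\mu(B)/t.
\end{equation}
Indeed, let $D$ be the doubling constant of $\mu$; we may assume $t\ge D$. A ball $B'$ that meets $B$ and is not contained in $3B$ has larger radius than $B$, so $x\in2B'$ and $\fint_{B'}|\varphi|\,d\mu\le D\tau$. Hence the set in \eqref{eq:weak} lies in $\{M(\varphi\chi_{3B})>t\tau\}$. Now apply the weak type estimate, noting that $\int_{3B}|\varphi|\,d\mu\le\tau\mu(3B)$.

\subsection{Sobolev-type mappings}
For $f\colon X\to V$ and $B\subset X$, let $|f|_{\alpha,B}\in[0,\infty]$ be the least $L$ such that $\|f(x)-f(y)\|\le Ld(x,y)^\alpha$ for all distinct $x,y\in B$. Given $\eps\in(0,1)$, call an at most countable cover of a compact set $K$ by balls $B_i$ \emph{$\eps$-admissible} if each $B_i$ meets $K$ and the balls $\eps B_i$ are pairwise disjoint.

\begin{definition}
A mapping $f\colon X\to V$ belongs to $CH^{t,\alpha}_m(X\colon V)$ if, for each compact $K$ and each $\eps\in(0,1)$, there is $r_0>0$ such that the sums $\sum_i|f|^t_{\alpha,B_i}$ are uniformly bounded over the $\eps$-admissible covers of $K$ with all radii below $r_0$. It belongs to $CH^{t,\alpha}(X\colon V)$ if this holds for the covers whose balls have a common radius.
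\end{definition}

Covering a point by a single ball shows that these mappings are continuous. We set
$$
[f]_{p,\alpha_p,\eps}(K):=\lim_{r_0\to0}\ \sup\Bigl(\sum_i|f|_{\alpha_p,B_i}^p\Bigr)^{1/p},
$$
where the supremum is over the $\eps$-admissible covers of $K$ with a common radius below $r_0$. Thus $f\in CH^{p,\alpha_p}(X\colon V)$ exactly when all these seminorms are finite.

Let $A\subset X$ be measurable. A measurable $g\colon A\to[0,\infty]$ is a \emph{Haj\l asz gradient} of $f$ on $A$ if
$$
\|f(x)-f(y)\|\le d(x,y)\bigl(g(x)+g(y)\bigr)
$$
for all $x,y\in A$ outside a null set. The infimum of $\|g\|_{L^p(A)}$ over such $g$ is $\|f\|_{\dot M^{1,p}(A)}$. A Borel $g\colon A\to[0,\infty]$ is an \emph{upper gradient} of $f$ on $A$ if
$$
\|f(x)-f(y)\|\le\int_\gamma g\,ds
$$
whenever $\gamma$ is a rectifiable curve in $A$ from $x$ to $y$.

A continuous $f$ is $p$-integrable on compact sets. So it represents an element of $M^{1,p}_\loc(X\colon V)$, respectively $N^{1,p}_\loc(X\colon V)$, exactly when on every compact $K$ it has a Haj\l asz gradient, respectively an upper gradient, in $L^p(K)$. There is no ambiguity about representatives here. If $g$ is an upper gradient of a mapping equal to $f$ off a Borel null set $Z$, then $g+\infty\chi_Z$ is one of $f$. Indeed, a curve on which this function is integrable has zero length in $Z$, and we can approach its endpoints from outside $Z$ and use continuity.

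The \emph{$p$-Poincar\'e inequality} says that, for some $\lambda\ge1$,
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\lesssim r\Bigl(\fint_{\lambda B}g^p\,d\mu\Bigr)^{1/p}
\end{equation}
for all balls $B=B(x,r)$, all continuous $u\colon X\to\R$ and all upper gradients $g$ of $u$. In \cite{AC2} it is written for Lipschitz $u$, with the pointwise Lipschitz constant in place of $g$. On complete doubling spaces the two formulations are equivalent, up to a change of constants; see \cite[Theorem~2]{Kei} or \cite[Theorem~8.4.2]{HKST}.

We put $\sigma:=5\lambda$ and $B_{xy}:=B(x,2\lambda d(x,y))$. The usual telescoping proof of Morrey's inequality treats both kinds of gradient at once.

\begin{lemma}\label{le:Morrey}
Let $f\colon X\to V$ be continuous. Suppose that either $t=p$ and $g$ is an upper gradient of $f$ on a closed set $A$, or $t>Q$ and $g$ is a Haj\l asz gradient of $f$ on a measurable set $A$. If $x\ne y$ and $B_{xy}\subset A$, then
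\begin{equation}\label{eq:Morrey}
\|f(x)-f(y)\|\lesssim_t d(x,y)^{\alpha_t}\|g\|_{L^t(B_{xy})}\lesssim_t d(x,y)\Bigl(\fint_{B_{xy}}g^t\,d\mu\Bigr)^{1/t}.
\end{equation}
In particular, $|f|_{\alpha_t,B}\lesssim_t\|g\|_{L^t(\sigma B)}$ for every ball $B$ with $\sigma B\subset A$.
\end{lemma}

\begin{proof}
Setting $g=\infty$ off $A$, we may assume $A=X$. Then $g$ is a gradient of the same kind for $u:=\|f-f(x)\|$, and \eqref{eq:PI} holds with exponent $t$. In the Haj\l asz case this follows by averaging the defining inequality over $B\times B$ and using H\"older's inequality. Let $r=d(x,y)$ and $z\in\{x,y\}$. Put $B_0=B(x,2r)$ and $B_j=B(z,2^{1-j}r)$ for $j\ge1$. These balls decrease, and $\lambda B_j\subset B_{xy}$. By continuity and Ahlfors regularity,
$$
|u(z)-u_{B_0}|\lesssim\sum_{j\ge0}\fint_{B_j}|u-u_{B_j}|\,d\mu\lesssim_t\sum_{j\ge0}(2^{-j}r)^{\alpha_t}\|g\|_{L^t(B_{xy})}.
$$
As $\alpha_t>0$, adding the estimates for $z=x$ and $z=y$ gives \eqref{eq:Morrey}. Finally, $B_{xy}\subset\sigma B$ whenever $x,y\in B$.
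\end{proof}

\section{Proof of the characterization}

We begin by turning H\"older coefficients into an upper gradient. Of the hypotheses on $X$, this step uses only the bound $\mu(B(x,r))\lesssim r^Q$.

\begin{lemma}\label{le:CHN}
Let $K$ be compact, $0<\eps\le1/4$, and $[f]_{p,\alpha_p,\eps}(K)<T<\infty$. Then $f$ has an upper gradient $g$ on $K$ with $\|g\|_{L^p(K)}\lesssim T$.
\end{lemma}

\begin{proof}
For $r>0$, take a maximal $r$-separated set $\{z_i\}\subset K$. It is finite, the balls $B(z_i,r)$ cover $K$, and the cover by the balls $B_i:=B(z_i,2r)$ is $\eps$-admissible. Define
$$
g_r:=2r^{-Q/p}\max_i|f|_{\alpha_p,B_i}\chi_{B_i}.
$$
For all small $r$,
$$
\int_Xg_r^p\,d\mu\le2^pr^{-Q}\sum_i|f|^p_{\alpha_p,B_i}\mu(B_i)\lesssim T^p.
$$
A curve $\gamma$ in $K$ from $x$ to $y$ with length in $[r/2,r]$ starts in some $B(z_i,r)$ and so stays in $B_i$. Therefore
$$
\|f(x)-f(y)\|\le r^{1-Q/p}|f|_{\alpha_p,B_i}\le\int_\gamma g_r\,ds.
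$$
By subdivision, $g_r$ satisfies the upper gradient inequality for $f$ on every rectifiable curve in $K$ of length at least $r$.

Since $p>1$, there are small $r_j\searrow0$ for which $g_{r_j}$ converges weakly in $L^p(K)$. By Mazur's lemma, there are finite convex combinations $h_n$ of $\{g_{r_j}:j\ge n\}$ that converge in norm. After passing to a subsequence, $\sum_n\|h_{n+1}-h_n\|_{L^p(K)}\le T$. The Borel function
$$
g:=\sup_nh_n\le h_1+\sum_n|h_{n+1}-h_n|
$$
then has $\|g\|_{L^p(K)}\lesssim T$. On each nonconstant rectifiable curve in $K$, the upper gradient inequality holds for $h_n$ when $n$ is large, and hence for $g$.
\end{proof}

Next we pass from upper gradients to Haj\l asz gradients. By \eqref{eq:Morrey}, a multiple of $M_pg$ is a Haj\l asz gradient, but it need not lie in $L^p$. The task is to lower the exponent slightly.

\begin{lemma}\label{le:NM}
If a continuous $f\colon X\to V$ has an upper gradient $g\in L^p(X)$, then $\|f\|_{\dot M^{1,p}(X)}\lesssim\|g\|_{L^p(X)}$.
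\end{lemma}

\begin{proof}
Let $k\ge1$ be an integer to be chosen, $s:=p-1/k>0$, and $\delta>0$. Until $k$ is chosen, implicit constants are independent of $k$ and $\delta$. The function
$$
G:=\max\{M_sg,\ \delta M_pg,\ \delta\}
$$
is lower semicontinuous. Since $M_sg\le M_pg$, it is finite exactly on $X_0:=\{M_pg<\infty\}$, a set of full measure. Let $\Lambda$ be the least constant such that
\begin{equation}\label{eq:Lambda}
\|f(x)-f(y)\|\le\Lambda\,d(x,y)\max\{G(x),G(y)\}\qquad\text{for all }x,y\in X_0.
\end{equation}
By \eqref{eq:Morrey}, $\Lambda\lesssim1/\delta$, so $\Lambda$ is finite. We shall bound it independently of $\delta$.

Fix distinct $x,y\in X_0$, and put
$$
\tau:=\max\{G(x),G(y)\},\qquad B:=B_{xy},\qquad E_i:=\{G>2^i\tau\}\quad(1\le i\le k).
$$
Apply \eqref{eq:weak} to $g^s$ and to $(\delta g)^p$, whose maximal functions at $x$ are at most $\tau^s$ and $\tau^p$. As $\delta\le\tau$ and $i(p-s)\le1$, we obtain
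\begin{equation}\label{eq:levels}
\mu(B\cap E_i)\lesssim(2^{-is}+2^{-ip})\mu(B)\le3\cdot2^{-ip}\mu(B).
\end{equation}

By \eqref{eq:Lambda}, the real-valued function $u:=\|f-f(x)\|$ is $2^i\Lambda\tau$-Lipschitz on $X\setminus E_i$. By McShane's theorem \cite{McS}, this restriction extends to a $2^i\Lambda\tau$-Lipschitz function $u_i$ on $X$. Set
$$
v:=\frac1k\sum_{i=1}^ku_i,\qquad h:=g\chi_{X\setminus E_k}+\frac{\Lambda\tau}{k}\sum_{i=1}^k2^i\chi_{E_i}.
$$
Let $\gamma$ be a rectifiable curve, parametrized by arc length, with $\int_\gamma g\,ds<\infty$. Then $u\circ\gamma$ and $u_i\circ\gamma$ are absolutely continuous and agree on $\gamma^{-1}(X\setminus E_i)$. So almost everywhere on that set, $|(u_i\circ\gamma)'|=|(u\circ\gamma)'|\le g\circ\gamma$. Almost everywhere off it, $|(u_i\circ\gamma)'|\le2^i\Lambda\tau$. Hence $|(v\circ\gamma)'|\le h\circ\gamma$ a.e. It follows that $h+\theta g$ is an upper gradient of $v$ for every $\theta>0$. Since $x$ and $y$ lie in no $E_i$, applying \eqref{eq:Morrey} to $v$ and letting $\theta\to0$ gives
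\begin{equation}\label{eq:v}
\|f(x)-f(y)\|=|v(x)-v(y)|\lesssim d(x,y)\Bigl(\fint_Bh^p\,d\mu\Bigr)^{1/p}.
\end{equation}

The first term of $h$ is at most $2^k\tau$ a.e., because $g\le M_sg\le G$ a.e. For the second, a sum of distinct powers of $2$ is at most twice its largest term, so \eqref{eq:levels} gives
$$
\fint_B\Bigl(\sum_{i=1}^k2^i\chi_{E_i}\Bigr)^pd\mu\le2^p\sum_{i=1}^k2^{ip}\,\frac{\mu(B\cap E_i)}{\mu(B)}\lesssim k.
$$
Insert these bounds in \eqref{eq:v}, divide by $\tau d(x,y)$, and take the supremum over $x,y$. The result is
$$
\Lambda\le C_0\bigl(2^k+k^{1/p-1}\Lambda\bigr),
$$
where $C_0$ depends only on $X$ and $p$. Choose $k$ with $C_0k^{1/p-1}\le1/2$. As $\Lambda$ is finite, $\Lambda\le2^{k+1}C_0$. Letting $\delta\to0$ in \eqref{eq:Lambda} shows that $2^{k+1}C_0M_sg$ is a Haj\l asz gradient of $f$. Finally, $\|M_sg\|_{L^p(X)}\lesssim\|g\|_{L^p(X)}$ because $s<p$.
\end{proof}

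A cutoff makes this estimate local. For a nonempty bounded set $U$ and $\rho>0$, let $U_\rho$ be the compact set $\{x:\dist(x,U)\le\rho\}$.

\begin{corollary}\label{cor:NM}
Let $U$ be nonempty, bounded and measurable. If a continuous $f\colon X\to V$ has an upper gradient $g\in L^p(U_\rho)$ on $U_\rho$, and $S:=\max_{U_\rho}\|f\|$, then
$$
\|f\|_{\dot M^{1,p}(U)}\lesssim\|g+S/\rho\|_{L^p(U_\rho)}.
$$
\end{corollary}

\begin{proof}
Let $\eta:=\max\{0,1-\dist(\cdot,U)/\rho\}$. For $x,y\in U_\rho$,
$$
\|(\eta f)(x)-(\eta f)(y)\|\le\|f(x)-f(y)\|+Sd(x,y)/\rho.
$$
So $(g+S/\rho)\chi_{U_\rho}$ satisfies the upper gradient inequality for $\eta f$ on curves in $U_\rho$. On any other curve $\eta$ has a zero. It then suffices to consider the parts before the first zero and after the last one, each of which is constant or lies in $U_\rho$. Thus this function is an upper gradient of $\eta f$ on $X$. Since $\eta f=f$ on $U$, Lemma~\ref{le:NM} gives the claim.
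\end{proof}

It remains to sum Morrey's inequality over an admissible cover.

\begin{lemma}\label{le:MCH}
Let $K$ be a compact subset of a bounded open set $\Omega$, and let $0<\eps<1$. Suppose that a continuous $f\colon X\to V$ has a Haj\l asz gradient $g\in L^p(\Omega)$ on $\Omega$. Then
$$
[f]_{p,\alpha_p,\eps}(K)\lesssim_\eps\|g\|_{L^p(\Omega)}.
$$
If $Q<q<p$, then the sums $\sum_i|f|^q_{\alpha_q,B_i}$ are uniformly bounded over all $\eps$-admissible covers of $K$ with sufficiently small, possibly different, radii.
\end{lemma}

\begin{proof}
Extend $g$ by zero. Let $\{B_i\}$ be an $\eps$-admissible cover of $K$ with radii below $\dist(K,X\setminus\Omega)/(\sigma+1)$, so that $\sigma B_i\subset\Omega$.

Suppose first that all radii equal $r$. If $z\in\sigma B_i$, then $\eps B_i\subset B(z,2\sigma r)\subset3\sigma B_i$. By doubling and disjointness, the number of such $i$ is $\lesssim_\eps1$. Lemma~\ref{le:Morrey} therefore gives
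$$
\sum_i|f|^p_{\alpha_p,B_i}\lesssim\sum_i\int_{\sigma B_i}g^p\,d\mu\lesssim_\eps\int_\Omega g^p\,d\mu.
$$
For arbitrary radii, we use that $\fint_{\sigma B_i}g^q\,d\mu\le M(g^q)$ on $\eps B_i$. By Lemma~\ref{le:Morrey} and doubling,
$$
\sum_i|f|^q_{\alpha_q,B_i}\lesssim_q\sum_i\int_{\sigma B_i}g^q\,d\mu\lesssim_\eps\sum_i\int_{\eps B_i}M(g^q)\,d\mu\le\int_\Omega M(g^q)\,d\mu.
$$
The last integral is finite, since $M(g^q)\in L^{p/q}(X)$ and $\mu(\Omega)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The inclusion $CH_m^{p,\alpha_p}\subset CH^{p,\alpha_p}$ holds by definition. Compactly H\"older mappings are continuous, so Lemma~\ref{le:CHN} gives $CH^{p,\alpha_p}\subset N^{1,p}_\loc$. Corollary~\ref{cor:NM}, with $U$ compact and $\rho=1$, gives $N^{1,p}_\loc\subset M^{1,p}_\loc$. Every compact set lies in a ball $\Omega$, whose closure is compact, so Lemma~\ref{le:MCH} gives $M^{1,p}_\loc\subset CH^{p,\alpha_p}\cap CH_m^{q,\alpha_q}$.
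\end{proof}

\section{Comparison of the seminorms}

The estimates of Section~3 are already quantitative. Connectedness is needed only to control the constant $S$ in Corollary~\ref{cor:NM}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For the upper bound, intersect $\Omega$ with a ball containing $K$, apply Lemma~\ref{le:MCH}, and take the infimum over $g$.

For the lower bound, we may assume $[f]_{p,\alpha_p,\eps}(K)<T<\infty$. Let $g$ be the upper gradient from Lemma~\ref{le:CHN}. Independently of $f$, fix $\rho>0$ with $3\sigma\rho<\dist(U,X\setminus K)$, and points $z_1,\dots,z_N\in U$ such that the balls $B(z_i,\rho)$ cover $U$. The balls $D_i:=B(z_i,3\rho)$ cover $U_\rho$, and $\sigma D_i\subset K$. Any two of them are joined by a chain of balls $D_i$ in which neighbors intersect. Otherwise they would split $U$ into two disjoint, nonempty, relatively open sets. By Lemma~\ref{le:Morrey},
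$$
\max_{U_\rho}\|f-f(z_1)\|\le\sum_{i=1}^N\diam f(D_i)\lesssim N\rho^{\alpha_p}\|g\|_{L^p(K)}\lesssim N\rho^{\alpha_p}T.
$$
Corollary~\ref{cor:NM}, applied to $f-f(z_1)$, now gives $\|f\|_{\dot M^{1,p}(U)}\lesssim_{U,K}T$. Let $T$ decrease to $[f]_{p,\alpha_p,\eps}(K)$.
\end{proof}

\end{document}
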